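\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{prop}{\textbf{Proposition}}
\newtheorem{definition}{\textbf{Definition}}

\begin{document}

\title{Characterizing the $(4,3,3)$ Exact-Repair Rate Region by Counting Triples of Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of Tian's characterization of the rate region of $(4,3,3)$ exact-repair regenerating codes. The difficult part of this theorem is the bound $4\alpha+6\beta\geq 3B$, whose known proofs combine entropy inequalities so that auxiliary terms cancel. Here it is obtained by counting one set of message triples in two ways. Each triple can be decoded from two node contents and two repair symbols, which bounds the count from above, and one application of H\"older's inequality bounds it from below. The proof applies to arbitrary nonlinear codes and uses no entropy, symmetrization, induction or computation. The remaining bounds and the achievability are also proved in full.
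\end{abstract}

\section{Introduction}

An $(n,k,d)$ regenerating code stores a message of $B$ bits on $n$ nodes of $\alpha$ bits each. Any $k$ nodes suffice to read the message, and a lost node can be rebuilt by downloading $\beta$ bits from each of any $d$ others. Dimakis {\em et al.} \cite{Dimakis} introduced this model and showed that the cut-set bound gives the optimal tradeoff under functional repair, where the rebuilt node may differ from the lost one. Under exact repair the two must be identical, and Shah {\em et al.} \cite{Shah} showed that most points of the cut-set bound then cannot be attained exactly.

Tian \cite{Tian433} proved that the gap does not vanish asymptotically, by determining the rate region for $(n,k,d)=(4,3,3)$. Its one facet beyond the cut-set bound is
\begin{align}
4\alpha+6\beta\geq 3B,\label{eqn:key}
\end{align}
which he proved by symmetrizing the code and extracting a chain of entropy inequalities from a linear program. Guo, Yeung and Gao \cite{GYG} later simplified the computation. Proofs by hand were given by Sasidharan, Senthoor and Kumar \cite{SSK}, by Duursma \cite{Duursma14,Duursma15}, and by Mohajer and Tandon \cite{MT}. The shortest that we know for general codes are the first two in \cite[Appendix A]{Duursma15}, which add three cut-set bounds and regroup their terms by submodularity. Recently Tian \cite{Tian26} settled all cases with $k=d$, by combining a chain-rule bound of Duursma with conditional copies of the node contents.

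In this work we prove (\ref{eqn:key}) without information inequalities. A cut-set bound says that one message can be decoded from a short list of symbols. We apply the same reasoning to three messages that partly agree, so that a symbol of one helps to decode the others. It then remains only to count such triples, which takes one use of H\"older's inequality.

This pattern of argument, a convexity bound on the number of chains followed by an injection, comes from the work of Katz and Tao on arithmetic projections \cite{KatzTao}. Our contribution is the choice of the triples and their decoding in Proposition \ref{prop:decode}. The cut-set bounds and the codes are known, and their short proofs are included for completeness.

Section \ref{sec:definition} sets up the problem and recalls the cut-set bounds. Section \ref{sec:main} states and proves the theorem. Section \ref{sec:approach} discusses the method and compares it with earlier proofs, and Section \ref{sec:conclusion} concludes.

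\section{Problem Definition}
\label{sec:definition}

We use the model of \cite{Tian433}. Write $I_n=\{1,\ldots,n\}$. Logarithms are to base $2$.

\subsection{Exact-Repair Regenerating Codes}

\begin{definition}
\label{def:code}
An $(N,K_d,K)$ exact-repair code for the $(4,3,3)$ case, where $N\geq2$, assigns to each message $m\in I_N$ the node contents $W_i(m)\in I_{K_d}$ and the repair symbols $S_{i,j}(m)\in I_K$, for $i,j\in I_4$ and $i\neq j$. There must be fixed functions which, for every $m$, compute
\begin{itemize}
\item[(a)] each $S_{i,j}(m)$ from $W_i(m)$;
\item[(b)] each $W_j(m)$ from the three symbols $S_{i,j}(m)$, $i\neq j$;
\item[(c)] the message $m$ from any three of its node contents.
\end{itemize}
We put $B=\log N$, $\alpha=\log K_d$ and $\beta=\log K$.
\end{definition}

\begin{definition}
\label{def:region}
The rate region $\mathcal{R}$ consists of the pairs $(\bar\alpha,\bar\beta)$ such that, for every $\epsilon>0$, some code has $\alpha/B\leq\bar\alpha+\epsilon$ and $\beta/B\leq\bar\beta+\epsilon$.
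\end{definition}

\subsection{Some Further Notation}

Let $U_j(m)=(S_{i,j}(m))_{i\neq j}$ be the data sent to node $j$, listed in increasing order of $i$. By (b), it determines $W_j(m)$. We shall use one more decoding rule:
\begin{itemize}
\item[(d)] if $\{i,j,s,t\}=I_4$, then $W_i(m)$, $W_j(m)$ and $S_{s,t}(m)$ determine $m$.
\end{itemize}
Indeed, they give $U_t(m)$ by (a), then $W_t(m)$ by (b), and then $m$ by (c).

\subsection{Review of the Cut-Set Outer Bound}

Three of the bounds of \cite{Dimakis} are needed:
\begin{align}
N\leq K_d^3,\qquad N\leq K_d^2K,\qquad N\leq K^6.\label{eqn:cutset}
\end{align}
The first follows from (c) and the second from (d). The third holds because the six symbols $S_{i,j}$ with $i>j$ determine the message. Namely, $S_{2,1},S_{3,1},S_{4,1}$ give $W_1$; then $W_1,S_{3,2},S_{4,2}$ give $W_2$; and (d) applies to $W_1,W_2,S_{4,3}$.

\section{The Rate Region of $(4,3,3)$ Regenerating Codes}
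\label{sec:main}

\begin{theorem}[Tian \cite{Tian433}]
\label{theorem:main}
A pair $(\bar\alpha,\bar\beta)$ lies in $\mathcal{R}$ if and only if
\begin{align*}
3\bar{\alpha}\geq 1,\quad 2\bar{\alpha}+\bar{\beta}\geq 1,\quad 4\bar{\alpha}+6\bar{\beta}\geq 3,\quad 6\bar{\beta}\geq 1.
\end{align*}
\end{theorem}

\subsection{The Achievability Proof}

We use the layered codes of \cite{SasidharanKumar,Layered}. Fix $r\in\{2,3,4\}$. For each set of $r$ nodes, take $r-1$ new message bits and their parity, and store one of these $r$ bits on each node of the set. To repair node $j$, node $i$ sends its bit from every set that contains both $i$ and $j$. Each lost bit is the binary sum of the other bits of its set, so the repair is exact. Any three nodes can therefore rebuild the fourth and read the message. The parameters are listed in Table \ref{table:codes}.

\begin{table}[t]
\centering
\caption{The layered codes on four nodes.}
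\label{table:codes}
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|}
\hline
$r$&$B=(r-1)\binom{4}{r}$&$\alpha=\binom{3}{r-1}$&$\beta=\binom{2}{r-2}$&$(\alpha/B,\beta/B)$\\\hline
$4$&$3$&$1$&$1$&$(1/3,\,1/3)$\\
$3$&$8$&$3$&$2$&$(3/8,\,1/4)$\\
$2$&$6$&$3$&$1$&$(1/2,\,1/6)$\\\hline
\end{tabular}
\end{table}

Using several copies of two codes side by side gives every rational convex combination of their normalized pairs. By Definition \ref{def:region}, $\mathcal{R}$ is closed, and increasing a coordinate keeps a pair in $\mathcal{R}$. The first two points in the table lie on the line $2\bar\alpha+\bar\beta=1$, and the last two lie on $4\bar\alpha+6\bar\beta=3$. This covers all pairs in the theorem with $1/3\leq\bar\alpha\leq1/2$. Those with $\bar\alpha\geq1/2$ dominate $(1/2,1/6)$, so they are also achievable.

\subsection{The Converse Proof}

Let $\mathcal{T}$ be the set of triples of messages $(x,y,z)$, not necessarily distinct, such that
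\begin{align}
W_1(x)&=W_1(y),& U_2(x)&=U_2(y),\label{eqn:xy}\\
W_2(z)&=W_2(y),& U_3(z)&=U_3(y).\label{eqn:yz}
\end{align}

\begin{prop}
\label{prop:decode}
A triple $(x,y,z)\in\mathcal{T}$ is determined by
\begin{align}
W_4(x),\quad S_{1,2}(x),\quad W_3(z),\quad S_{1,4}(z).\label{eqn:record}
\end{align}
Hence $|\mathcal{T}|\leq K_d^2K^2$.
\end{prop}

\begin{IEEEproof}
By (\ref{eqn:xy}), (\ref{eqn:yz}) and (b), the message $y$ agrees with $x$ on nodes $1$ and $2$, and with $z$ on nodes $2$ and $3$. We decode as follows.
\begin{enumerate}
\item We have $U_2(y)=(S_{1,2}(x),S_{3,2}(z),S_{4,2}(x))$, which is known from (\ref{eqn:record}) by (a). It gives the common content $W_2(x)=W_2(y)=W_2(z)$.
\item $W_2(z)$, $W_3(z)$ and $S_{1,4}(z)$ give $z$, by (d).
\item Now $S_{1,3}(x)=S_{1,3}(y)=S_{1,3}(z)$ is known. Together with $W_2(x)$ and $W_4(x)$ it gives $x$, by (d).
\item $W_1(y)=W_1(x)$, $W_2(y)$ and $W_3(y)=W_3(z)$ give $y$, by (c).
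\end{enumerate}
The list (\ref{eqn:record}) takes at most $K_d^2K^2$ values.
\end{IEEEproof}

\begin{IEEEproof}[Converse Proof of Theorem \ref{theorem:main}]
For a message $y$, let $p(y)\geq1$ be the number of $x$ satisfying (\ref{eqn:xy}), and let $q(y)\geq1$ be the number of $z$ satisfying (\ref{eqn:yz}). Then $|\mathcal{T}|=\sum_y p(y)q(y)$.

Each value taken by $(W_1,U_2)$ contributes exactly $1$ to $\sum_y1/p(y)$. There are at most $K_dK^2$ such values, because $W_1$ determines the entry $S_{1,2}$ of $U_2$. Likewise $\sum_y1/q(y)\leq K_dK^2$, because $W_2$ determines $S_{2,3}$. H\"older's inequality, applied to $N=\sum_y(pq)^{1/3}p^{-1/3}q^{-1/3}$, and Proposition \ref{prop:decode} give
\begin{align}
N^3&\leq\Big(\sum_y p(y)q(y)\Big)\Big(\sum_y\frac1{p(y)}\Big)\Big(\sum_y\frac1{q(y)}\Big)\nonumber\\
&\leq K_d^2K^2\cdot K_dK^2\cdot K_dK^2=K_d^4K^6.\label{eqn:holder}
\end{align}
Taking logarithms in (\ref{eqn:cutset}) and (\ref{eqn:holder}) shows that $(\alpha/B,\beta/B)$ satisfies the four inequalities of the theorem for every code. Letting $\epsilon\to0$ in Definition \ref{def:region} extends them to $\mathcal{R}$.
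\end{IEEEproof}

The argument also covers codes with errors. If (a)--(c) hold on a set of at least $(1-\delta)N$ messages, we count within that set, and obtain (\ref{eqn:cutset}) and (\ref{eqn:holder}) with $(1-\delta)N$ in place of $N$. The region is thus unchanged if $N\to\infty$ and the error probability for a uniform message tends to zero, or merely stays bounded away from one.

\section{The Counting Approach}
\label{sec:approach}

The proof of Theorem \ref{theorem:main} is complete, and this section only comments on it.

\subsection{The Choice of the Triples}

The layered codes with $r=2$ and $r=3$ both have $N^3=K_d^4K^6$. Equality then holds throughout (\ref{eqn:holder}), so for these codes (\ref{eqn:record}) is a bijection from $\mathcal{T}$ onto all $K_d^2K^2$ possible lists.

The case $r=2$ is easy to picture. A message puts one bit on each edge of the complete graph on four nodes. A node stores its three edges, and $S_{i,j}$ is the bit on edge $ij$. Condition (\ref{eqn:xy}) lets $x$ differ from $y$ only on edge $34$, and (\ref{eqn:yz}) lets $z$ differ from $y$ only on edge $14$. A triple therefore consists of eight free bits, and (\ref{eqn:record}) reads each of them exactly once. Proposition \ref{prop:decode} says that the same four readings suffice in every code.

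\subsection{Comparison with Earlier Proofs}

The converse in \cite{Tian433} needs a reduction to symmetric codes, and its certificate combines eight information inequalities in which eight auxiliary joint entropies cancel. The proof in \cite{Tian26} gives a much more general theorem. To reach (\ref{eqn:key}), it uses the ordered repair bound twice, builds an auxiliary random vector, and estimates the information that this vector reveals.

Duursma's two proofs \cite[Appendix A]{Duursma15} are the closest to ours. They are already short and need no symmetry. Each starts from three different cuts, splits their entropies, and relaxes the pieces so that three auxiliary terms cancel. These terms are
\begin{align*}
H(S_{3,4}),\quad H(W_4,S_{3,4}),\quad H(W_4,S_{2,3},S_{3,4})
\end{align*}
in the first proof, and
\begin{align*}
H(W_3,W_4),\quad H(S_{2,3},S_{2,4}),\quad H(W_3,W_4,S_{2,3},S_{2,4})
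\end{align*}
in the second. Besides subadditivity, the first uses submodularity three times and the second uses it twice.

Our proof makes about as much use of the rules (a)--(c) as these do. It also charges for the same four contents and six symbols once the labels $2$ and $4$ are exchanged, grouped as in Duursma's first proof except for the position of $S_{3,4}$. The simplification is that the entropy calculation disappears. There are no auxiliary terms to choose and cancel, and one decoding argument feeds directly into the single inequality (\ref{eqn:holder}).

\subsection{Relation to Conditional Copies}

The lower bound on $|\mathcal{T}|$ contained in (\ref{eqn:holder}) is the classical bound on the number of walks of length three in a bipartite multigraph \cite{AWM}, whose edges here are the messages. It is also a case of the chain-counting lemma in \cite{KatzTao}.

Its probabilistic counterpart is the copy construction of Zhang and Yeung \cite{ZhangYeung}, which Tian \cite{Tian26} applies to regenerating codes with different copies. In that language, let $Y$ be a uniform message. Given $Y$, draw $X$ and $Z$ independently and uniformly subject to (\ref{eqn:xy}) and (\ref{eqn:yz}). Proposition \ref{prop:decode} and the chain rule give
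\begin{align*}
2\alpha+2\beta&\geq H(X,Y,Z)\\
&=3B-H(W_1,U_2)-H(W_2,U_3)\\
&\geq 3B-2(\alpha+2\beta),
\end{align*}
where the contents and symbols are those of $Y$. This is (\ref{eqn:key}) again. Both inequalities say only that an entropy is at most the logarithm of the number of possible values.

\section{Conclusion}
\label{sec:conclusion}

All four facets of the $(4,3,3)$ exact-repair rate region follow from decoding and counting. Three come from decoding one message. The fourth, which separates exact repair from functional repair, comes from decoding three messages together. We have treated only four nodes, and we do not know whether larger configurations of messages yield all the bounds of \cite{Tian26} in the same way.

\begin{thebibliography}{99}

\bibitem{Dimakis}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' {\em IEEE Trans. Inf. Theory}, vol.~56, no.~9, pp.~4539--4551, 2010.

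\bibitem{Shah}
N.~B. Shah, K.~V. Rashmi, P.~V. Kumar, and K.~Ramchandran, ``Distributed storage codes with repair-by-transfer and nonachievability of interior points on the storage-bandwidth tradeoff,'' {\em IEEE Trans. Inf. Theory}, vol.~58, no.~3, pp.~1837--1852, 2012.

\bibitem{Tian433}
C.~Tian, ``Characterizing the rate region of the $(4,3,3)$ exact-repair regenerating codes,'' {\em IEEE J. Sel. Areas Commun.}, vol.~32, no.~5, pp.~967--975, 2014; arXiv:1312.0914.

\bibitem{GYG}
L.~Guo, R.~W. Yeung, and X.-S. Gao, ``Proving information inequalities by Gaussian elimination,'' arXiv:2401.14916, 2024.

\bibitem{SSK}
B.~Sasidharan, K.~Senthoor, and P.~V. Kumar, ``An improved outer bound on the storage-repair-bandwidth tradeoff of exact-repair regenerating codes,'' in {\em Proc. IEEE ISIT}, 2014; arXiv:1312.6079.

\bibitem{Duursma14}
I.~M. Duursma, ``Outer bounds for exact repair codes,'' arXiv:1406.4852, 2014.

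\bibitem{Duursma15}
I.~M. Duursma, ``Shortened regenerating codes,'' arXiv:1505.00178, 2015.

\bibitem{MT}
S.~Mohajer and R.~Tandon, ``Exact repair for distributed storage systems: Partial characterization via new bounds,'' in {\em Proc. Information Theory and Applications Workshop}, 2015, pp.~130--135.

\bibitem{Tian26}
C.~Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189, 2026.

\bibitem{KatzTao}
N.~H. Katz and T.~Tao, ``Bounds on arithmetic projections, and applications to the Kakeya conjecture,'' {\em Math. Res. Lett.}, vol.~6, pp.~625--630, 1999.

\bibitem{SasidharanKumar}
B.~Sasidharan and P.~V. Kumar, ``High-rate regenerating codes through layering,'' arXiv:1301.6157, 2013.

\bibitem{Layered}
C.~Tian, B.~Sasidharan, V.~Aggarwal, V.~A. Vaishampayan, and P.~V. Kumar, ``Layered, exact-repair regenerating codes via embedded error correction and block designs,'' arXiv:1408.0377, 2014.

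\bibitem{AWM}
F.~V. Atkinson, G.~A. Watterson, and P.~A.~P. Moran, ``A matrix inequality,'' {\em Quart. J. Math.}, vol.~11, pp.~137--140, 1960.

\bibitem{ZhangYeung}
Z.~Zhang and R.~W. Yeung, ``On characterization of entropy function via information inequalities,'' {\em IEEE Trans. Inf. Theory}, vol.~44, no.~4, pp.~1440--1452, 1998.

\end{thebibliography}

\end{document}
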